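\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\comp}{\mathrm{Cr}}

\begin{document}

\title{A Short Proof of the Optimal Tradeoff for\\ Linear Search with Untrusted Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of locating a target on the infinite line with the help of $k$ bits of advice that may be wrong. Angelopoulos (2023) determined the best {\em consistency} that an {\em $r$-robust} strategy can attain, for all $r\geq 9$ and $k\geq 1$. We give a short, self-contained proof of this theorem. The original lower bound arranges the $2^k$ candidate strategies in a cyclic order, merges them into one sequence, and applies Gal's functional theorem. Ours examines one strategy at a time. A telescoping sum bounds the share of the line, on a logarithmic scale, on which a robust strategy can be efficient, and the $2^k$ shares must add up to at least the whole line. The same argument gives a lower bound for strategies that tolerate a prescribed number of wrong bits.
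\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the {\em linear search} problem, a searcher starts at the origin $O$ of an infinite line and walks until it reaches a target whose position it does not know. Let $d(t)\geq 1$ be the distance of a target $t$ from $O$, and let $d(X,t)$ be the {\em cost} of a strategy $X$ on $t$, that is, the distance walked until $t$ is first reached. The {\em competitive ratio} of $X$ is
\[
\comp(X)=\sup_t \frac{d(X,t)}{d(t)}.
\]
The problem is due to Bellman~\cite{bellman} and Beck~\cite{beck}. Beck and Newman~\cite{beck-newman} proved that the best ratio is 9, and that it is attained by doubling the search depth at every turn.

\subsection{Searching with predictions}
\label{subsec:models}

An algorithm with predictions~\cite{lykouris,purohit} should profit from correct information about its input, and should not suffer much from false information. In the {\em untrusted advice} model of~\cite{untrusted}, which was applied to linear search in~\cite{hint}, this information is an arbitrary string of $k$ bits. A strategy with $k$-bit advice is thus a family $\mathcal{X}$ of $2^k$ ordinary strategies $X_h$, one for each advice string $h$. Its {\em consistency} and its {\em robustness} are, respectively,
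\[
\sup_t\,\min_h \frac{d(X_h,t)}{d(t)}
\qquad\text{and}\qquad
\max_h\, \comp(X_h).
\]
The family is {\em $r$-robust} if its robustness is at most $r$.

The first bounds on the tradeoff between these quantities appeared in~\cite{hint}. Angelopoulos~\cite[Theorems 2 and 4]{source} then found the exact answer. For $r\geq 9$, let $b_r$ be the largest solution of $1+2b^2/(b-1)=r$. For every $k\geq 1$, the optimal consistency of an $r$-robust strategy is\footnote{Theorem 4 of~\cite{source} is the lower bound; the words ``at most'' in its statement should read ``at least''. The condition $k\geq1$ is implicit there: for $k=0$ the optimum is 9 for all $r\geq 9$. That paper also treats the $m$-ray star under other prediction models, which we do not consider.}
\begin{equation}
1+2\,\frac{b_r^{1/q}}{b_r-1}, \qquad\text{where } q=2^{k-1}.
\label{eq:main}
\end{equation}

The difficulty lies in the lower bound, and the only proof we know is that of~\cite{source}. It views the family as a team of parallel searchers and has four steps. A structural lemma makes the searchers take over from one another in a fixed cyclic order. A labeling scheme merges their search lengths into one sequence. Gal's functional theorem~\cite{gal} replaces this sequence by a geometric one. Last, an estimate from~\cite{jaillet} bounds the base of the geometric sequence. The corresponding result for contract scheduling~\cite{sequencing} is also proved by merging and by Gal's theorem.

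Two related lower bounds for teams avoid that theorem: those of Kupavskii and Welzl~\cite{kupavskii} for faulty robots, and of Krizanc~\cite{krizanc} for search with $k$ random bits. Both sort the moves of all the searchers together, and neither requires the individual searchers to be robust.

\subsection{Contribution}

We prove~\eqref{eq:main} for all $r\geq 9$, all $k\geq 1$ and unrestricted strategies, without invoking any earlier result. Our lower bound never compares one strategy of the family with another, so it needs neither the structural lemma nor the labeling. It does not use Gal's theorem either. Only the last of the four steps has a counterpart, Lemma~\ref{lemma:growth}, whose proof takes a few lines. The new step is Lemma~\ref{lemma:cover}. It shows that a single $r$-competitive strategy can attain a given ratio below~\eqref{eq:main} only on a fraction smaller than $2^{-k}$ of the line, measured on a logarithmic scale. The theorem follows by a union bound. In Section~\ref{subsec:weak} we deduce from the same lemma a lower bound for weak predictions in the advice model, a setting for which~\cite{source} states only an upper bound.

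Several ingredients are known. The upper bound uses the staggered geometric strategies of~\cite{source}, which refine those of~\cite{untrusted,hint}, and we include it for completeness. Lemma~\ref{lemma:growth} is equivalent to the asymptotic part of~\cite[Corollary 3]{hint}. We prove it by the standard device of passing to the limit in a recurrence for consecutive ratios, which also appears in~\cite[Lemma 3.4]{krizanc}. The view of an iteration as covering an interval of targets is taken from Kupavskii and Welzl~\cite{kupavskii}, who analyze these intervals through a multiplicative potential of the whole team. The logarithmic scale is familiar from randomized search~\cite{kao}.

\section{Preliminaries}
\label{sec:preliminaries}

The line consists of two rays, labeled 0 and 1. A strategy is a sequence $X=(x_i,u_i)_{i\geq 0}$ with $x_i>0$ and $u_i\in\{0,1\}$. Its {\em iteration} $i$ is a round trip from $O$ to the {\em turn point} at distance $x_i$ on ray $u_i$. We write $s_i=x_0+\dots+x_i$, with $s_{-1}=0$. If a target $t$ is first reached in iteration $i$, then it lies on ray $u_i$, and
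\begin{equation}
d(t)\leq x_i \qquad\text{and}\qquad d(X,t)=2s_{i-1}+d(t).
\label{eq:cost}
\end{equation}

We call $X$ {\em $r$-competitive} if $\comp(X)\leq r$. Such a strategy explores both rays to infinity. As usual, we assume that it alternates between the rays and satisfies $x_{i+2}>x_i$, so that $x_i\to\infty$. To arrange this, delete each iteration that goes no farther than an earlier one on the same ray, and then keep only the last iteration of each maximal run on one ray. This increases the cost of no target. Applied separately to each member of a family, it therefore harms neither the consistency nor the robustness.

Throughout, we fix $r\geq 9$ and write $\rho=(r-1)/2$ and $b=b_r$. Thus $b=(\rho+\sqrt{\rho^2-4\rho})/2\geq 2$ is the largest root of
\begin{equation}
z^2=\rho(z-1).
\label{eq:root}
\end{equation}

\section{Linear search with untrusted advice}
\label{sec:advice}

We begin with the strategy that attains~\eqref{eq:main}.

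\begin{theorem}[\cite{source}]
Let $r\geq 9$, $k\geq 1$ and $q=2^{k-1}$. Some $r$-robust strategy with $k$-bit advice has consistency at most $1+2\frac{b_r^{1/q}}{b_r-1}$.
\label{thm:upper}
\end{theorem}

\begin{proof}
For $h\in\{0,\dots,2q-1\}$, let $X_h=(b^{\,i-h/q},\ i \bmod 2)_{i\geq 0}$. In each of these strategies $s_{i-1}\leq x_i/(b-1)$. Hence, by~\eqref{eq:cost}, if $X_h$ has a turn point on the ray of $t$ at a distance in $[d(t),\lambda d(t)]$, then
\[
\frac{d(X_h,t)}{d(t)}\leq 1+\frac{2\lambda}{b-1}.
\]
On either ray, the turn points of a single $X_h$ form a geometric progression with ratio $b^2$ and first term at most $b$. So we may take $\lambda=b^2$ for every $t$ and every $h$, and the family is $r$-robust by~\eqref{eq:root}.

The turn points of the whole family on ray $u$ lie at the distances $b^{\,u+l/q}$, for all integers $l>-2q$. This progression has ratio $b^{1/q}$ and first term $b^{\,u-2+1/q}\leq 1$. So for every $t$ there is an $h$ for which we may take $\lambda=b^{1/q}$.
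\end{proof}

For the lower bound we need two lemmas, both about a single strategy. For $i\geq 1$, let $z_i=s_i/s_{i-1}>1$ be the factor by which iteration $i$ multiplies the total distance walked. The first lemma says that robustness limits this factor.

\begin{lemma}
Every $r$-competitive strategy satisfies $\limsup_{i\to\infty} z_i\leq b$.
\label{lemma:growth}
\end{lemma}

\begin{proof}
Let $i\geq 1$ be large enough that $x_i\geq 1$. A target just beyond the turn point of iteration $i$ is first reached in iteration $i+2$. Letting its distance decrease to $x_i$ in~\eqref{eq:cost}, we get $s_{i+1}\leq \rho x_i=\rho(s_i-s_{i-1})$. Dividing by $s_i$ gives
\[
z_{i+1}\leq \rho\,(1-1/z_i).
\]
Hence $L=\limsup z_i$ lies in $[1,\rho]$ and satisfies $L\leq\rho(1-1/L)$. That is, $L^2\leq \rho(L-1)$, and so $L\leq b$.
\end{proof}

Fix $\gamma>0$, and say that $X$ {\em covers} a target $t$ if $d(X,t)\leq (1+2\gamma)\,d(t)$. Define the {\em weight} of a set of targets as the integral of $dx/x$ over the set, where $x$ is the distance from $O$. An interval $[a,a']$ on one ray has weight $\ln (a'/a)$, and the set of all targets within distance $D$ of $O$ has weight $2\ln D$. Let $W_X(D)$ be the weight of the targets within distance $D$ that $X$ covers; they form a finite union of intervals. Below, $O(1)$ denotes a term that stays bounded as $D\to\infty$, with everything else fixed.

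\begin{lemma}
Let $0<\theta\leq 1$ and $0<\gamma<b^\theta/(b-1)$. Every $r$-competitive strategy $X$ satisfies
\[
W_X(D)\leq \theta\ln D+O(1).
\]
\label{lemma:cover}
\end{lemma}

\begin{proof}
The function $\gamma(z-1)/z^\theta=\gamma(z^{1-\theta}-z^{-\theta})$ is continuous and increasing for $z\geq 1$, and it is smaller than 1 at $z=b$. So there is a $B>b$ such that
\begin{equation}
\gamma(z-1)\leq z^\theta \qquad\text{for all } z\in[1,B].
\label{eq:key}
\end{equation}
By Lemma~\ref{lemma:growth}, there is an $i_0\geq 0$ such that $z_i\leq B$ for all $i>i_0$.

Let $t$ be a covered target that is first reached in an iteration $i>i_0$. By~\eqref{eq:cost} and~\eqref{eq:key},
\begin{equation}
\frac{s_{i-1}}{\gamma}\ \leq\ d(t)\ \leq\ x_i=(z_i-1)\,s_{i-1}\ \leq\ z_i^{\theta}\,\frac{s_{i-1}}{\gamma}.
\label{eq:interval}
\end{equation}
All such targets lie on ray $u_i$, so iteration $i$ contributes weight at most $\theta\ln z_i$.

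Let $N$ be the largest index with $s_{N-1}\leq\gamma D$. For large $D$ we have $N>i_0$, and hence $s_N\leq B\gamma D$. By~\eqref{eq:interval}, the iterations after $N$ contribute nothing to $W_X(D)$. The iterations up to $i_0$ explore a bounded part of the line, so they contribute $O(1)$. Therefore
\[
W_X(D)\ \leq\ \theta\sum_{i=i_0+1}^{N}\ln z_i+O(1)\ =\ \theta\ln\frac{s_N}{s_{i_0}}+O(1)\ \leq\ \theta\ln D+O(1). \qedhere
\]
\end{proof}

It remains to add up the contributions of the $2^k$ strategies.

\begin{theorem}[\cite{source}]
Let $r\geq 9$, $k\geq 1$ and $q=2^{k-1}$. Every $r$-robust strategy with $k$-bit advice has consistency at least $1+2\frac{b_r^{1/q}}{b_r-1}$.
\label{thm:lower}
\end{theorem}

\begin{proof}
Otherwise, some $r$-robust family has consistency at most $1+2\gamma$, where $0<\gamma<b^{1/q}/(b-1)$. By continuity, $\gamma<b^\theta/(b-1)$ for some $\theta$ with $0<\theta<1/q\leq 1$. Every target is covered by at least one of the $2q$ strategies $X_h$, each of which is $r$-competitive. Lemma~\ref{lemma:cover} thus gives
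\[
2\ln D\ \leq\ \sum_h W_{X_h}(D)\ \leq\ 2q\theta\ln D+O(1).
\]
Since $q\theta<1$, this fails for large $D$.
\end{proof}

The proof also explains the form of~\eqref{eq:main}. On a logarithmic scale, an iteration with growth factor $z$ takes time $\ln z$ and covers a stretch of length at most $\ln(\gamma(z-1))$, if it covers anything. In the limit, robustness allows nothing better than $z=b$. To keep pace with two rays, the $2q$ strategies must cover on average $1/q$ units of length per unit of time. The threshold is therefore $\ln(\gamma(b-1))=\frac1q\ln b$.

\subsection{Extension to weak predictions}
\label{subsec:weak}

In the weak prediction setting of~\cite{source}, the advice bits are the answers to $k$ binary queries about the target, and up to $H$ answers may be wrong. We allow each query to depend on the earlier answers. A family has {\em competitive ratio at most $c$ with tolerance $H$} if $d(X_h,t)\leq c\cdot d(t)$ whenever $h$ contains at most $H$ wrong answers about $t$.

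Lower bounds in this model are known for contract scheduling and online bidding, by reduction to fault-tolerant parallel versions of these problems~\cite{sequencing,renyi}. For the line, it is enough to combine Lemma~\ref{lemma:cover} with the usual volume count for games with lies (see, e.g.,~\cite{rivest}).

\begin{corollary}
Let $r\geq 9$, let $k$ and $H$ be integers with $0\leq H<k/2$, and set $V=\sum_{j=0}^H\binom{k}{j}$ and $q=2^{k-1}/V$. With tolerance $H$, every $r$-robust strategy with $k$-bit advice has competitive ratio at least $1+2\frac{b_r^{1/q}}{b_r-1}$.
\label{cor:weak}
\end{corollary}

\begin{proof}
Since $H<k/2$, we have $V\leq 2^{k-1}$, so $1/q\leq 1$. If the claim fails, some $r$-robust family has ratio at most $1+2\gamma$ with tolerance $H$, where $0<\gamma<b^\theta/(b-1)$ and $0<\theta<1/q$.

Fix a target. There are $V$ choices for the set of positions at which the answers are wrong. Different sets give different advice strings, because at the first position where two sets differ, the same query receives opposite answers. Hence every target is covered by $X_h$ for at least $V$ strings $h$, and Lemma~\ref{lemma:cover} gives
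\[
2V\ln D\ \leq\ \sum_h W_{X_h}(D)\ \leq\ 2^k\theta\ln D+O(1).
\]
Since $2^k\theta<2V$, this fails for large $D$.
\end{proof}

The expression in Corollary~\ref{cor:weak} is the one stated as an upper bound in~\cite[Theorem 5]{source}. We neither use nor reprove that statement.

\begin{thebibliography}{99}

\bibitem{hint}
Spyros Angelopoulos.
\newblock Online search with a hint.
\newblock In {\em Proceedings of ITCS}, pages 51:1--51:16, 2021. Numbering as in arXiv:2008.13729.

\bibitem{source}
Spyros Angelopoulos.
\newblock Competitive search in the line and the star with predictions.
\newblock In {\em Proceedings of MFCS}, 2023. Numbering as in arXiv:2312.17539.

\bibitem{sequencing}
Spyros Angelopoulos, Diogo Ars\'enio, and Shahin Kamali.
\newblock Competitive sequencing with noisy advice.
\newblock arXiv:2111.05281, 2021.

\bibitem{untrusted}
Spyros Angelopoulos, Christoph D\"urr, Shendan Jin, Shahin Kamali, and Marc Renault.
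\newblock Online computation with untrusted advice.
\newblock In {\em Proceedings of ITCS}, pages 52:1--52:15, 2020.

\bibitem{renyi}
Spyros Angelopoulos and Shahin Kamali.
\newblock R\'enyi-Ulam games and online computation with imperfect advice.
\newblock arXiv:2301.01631, 2023.

\bibitem{beck}
Anatole Beck.
\newblock On the linear search problem.
\newblock {\em Israel Journal of Mathematics}, 2:221--228, 1964.

\bibitem{beck-newman}
Anatole Beck and Donald~J. Newman.
\newblock Yet more on the linear search problem.
\newblock {\em Israel Journal of Mathematics}, 8:419--429, 1970.

\bibitem{bellman}
Richard Bellman.
\newblock An optimal search problem.
\newblock {\em SIAM Review}, 5:274, 1963.

\bibitem{gal}
Shmuel Gal.
\newblock {\em Search Games}.
\newblock Academic Press, 1980.

\bibitem{jaillet}
Patrick Jaillet and Matthew Stafford.
\newblock Online searching.
\newblock {\em Operations Research}, 49(4):501--515, 2001.

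\bibitem{kao}
Ming-Yang Kao, John~H. Reif, and Stephen~R. Tate.
\newblock Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem.
\newblock {\em Information and Computation}, 131(1):63--79, 1996.

\bibitem{krizanc}
Danny Krizanc.
\newblock A time-randomness trade-off for search on a line.
\newblock arXiv:2612.17040, 2026.

\bibitem{kupavskii}
Andrey Kupavskii and Emo Welzl.
\newblock Lower bounds for searching robots, some faulty.
\newblock In {\em Proceedings of PODC}, pages 447--453, 2018.

\bibitem{lykouris}
Thodoris Lykouris and Sergei Vassilvitskii.
\newblock Competitive caching with machine learned advice.
\newblock {\em Journal of the ACM}, 68(4):24:1--24:25, 2021.

\bibitem{purohit}
Manish Purohit, Zoya Svitkina, and Ravi Kumar.
\newblock Improving online algorithms via ML predictions.
\newblock In {\em Proceedings of NeurIPS}, pages 9661--9670, 2018.

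\bibitem{rivest}
Ronald~L. Rivest, Albert~R. Meyer, Daniel~J. Kleitman, Karl Winklmann, and Joel Spencer.
\newblock Coping with errors in binary search procedures.
\newblock {\em Journal of Computer and System Sciences}, 20(3):396--404, 1980.

\end{thebibliography}

\end{document}
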